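# Half of the secants through a point characterise Buekenhout–Metz unitals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U$ be a unital in $\mathrm{PG}(2,q^2)$ and let $P\in U$. We prove that if more than $q(q+5)/2$ of the $q^2$ secants through $P$ meet $U$ in Baer sublines, then $U$ is an ovoidal Buekenhout–Metz unital. When $q$ is a large prime, $q^{2-\delta}$ such secants suffice, for an absolute constant $\delta>0$. Previously $q^2-O(q^{3/2})$ were required for odd $q$, and $q^2-O(q)$ for even $q$.

## 1. Introduction

A *unital* in $\mathrm{PG}(2,q^2)$ is a set $U$ of $q^3+1$ points that meets every line in one point (a *tangent*) or in $q+1$ points (a *secant*). A *Baer secant* is a line meeting $U$ in a Baer subline. An *ovoidal Buekenhout–Metz unital with special point $P$* is a unital that is an ovoidal cone in the André/Bruck–Bose representation with respect to the tangent at $P$; see [2].

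How many Baer secants force a unital to be of this type? The question is posed in [8]. The basic result is due to Casse, O'Keefe and Penttila [7] and Quinn and Casse [11].

**Theorem 0.** *Let $q>2$. If all $q^2$ secants through a point $P$ of a unital $U$ in $\mathrm{PG}(2,q^2)$ are Baer secants, then $U$ is an ovoidal Buekenhout–Metz unital with special point $P$.*

To our knowledge, the best result on secants through one point is that of Rottey and Van de Voorde [12]. For $q\ge16$ it allows $\epsilon$ exceptional secants, where $\epsilon$ is at most about $2q$ for even $q$ and at most about $q^{3/2}/2$ for odd $q$. Their proof uses theorems on extending large caps to ovoids. For even $q$, Thas [14] later noted an apparent gap in one of the cap bounds used and proved substitutes, which also allow only $O(q)$ exceptions. In all these results the proportion of Baer secants through $P$ must tend to $1$.

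We lower this proportion to $1/2+o(1)$ for all $q$, and to $o(1)$ for prime $q$.

**Theorem 1.** *Let $q$ be any prime power and let $U$ be a unital in $\mathrm{PG}(2,q^2)$. If a point $P\in U$ lies on more than $q(q+5)/2$ Baer secants, then $U$ is an ovoidal Buekenhout–Metz unital with special point $P$.*

**Theorem 2.** *There are absolute constants $\delta>0$ and $p_0$ with the following property. Let $p\ge p_0$ be prime and let $U$ be a unital in $\mathrm{PG}(2,p^2)$. If a point $P\in U$ lies on at least $p^{2-\delta}$ Baer secants, then $U$ is an ovoidal Buekenhout–Metz unital with special point $P$.*

Theorem 1 allows any $\epsilon<q(q-5)/2$, so it improves every case of the main theorem of [12]. We do not claim that either threshold is optimal.

Ball, Blokhuis and O'Keefe [1] counted all Baer secants, not only those through one point. They showed that for *prime* $q$, a unital with $q(q^2-2)$ Baer secants is classical. Theorem 1 gives a result of this kind for every $q$.

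**Corollary 3.** *If more than $\frac12q(q+5)(q^2-q+1)$ of the $q^2(q^2-q+1)$ secants of a unital in $\mathrm{PG}(2,q^2)$ are Baer secants, then the unital is classical.*

*Proof.* By averaging, Theorem 1 applies at some point $P$. There are more than $q^2$ Baer secants, so one of them misses $P$. By Barwick and Quinn [3], an ovoidal Buekenhout–Metz unital with a Baer secant missing its special point is classical. ∎

**Method.** As in [12], we use the Baer subplanes spanned by two Baer secants, and the cap to which they lead. We use no cap extension theorem. Section 3 shows that the Baer sublines of $U$ through $P$ are, with at most one exception, orbits of a single elation group. Section 4 shows that a counterexample to Theorem 1 would have even more such orbits in its dual unital, which is impossible by symmetry.

For Theorem 2, the characters of the elation group give many singular vectors of a sparse incidence graph. A sum–product argument shows that this graph has too few hexagons to support them. Playing multiplicity against a count of closed walks is an idea familiar from Sarnak–Xue and Bourgain–Gamburd [4].

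## 2. Preliminaries

### Counting

A point of $U$ lies on one tangent, and any other point lies on $q+1$ tangents. So the tangents form a unital $U^*$ of the dual plane. The next lemma is well known (cf. [7]).

**Lemma 4.** *If a Baer subplane contains $a$ points of $U$, and $b$ of its lines are tangent to $U$, then $a+b=2q+2$.*

*Proof.* Each point outside the subplane lies on exactly one of its lines. Counting incidences between $U$ and these lines gives $(q+1)a+(q^3+1-a)=(q+1)(q^2+q+1)-qb$. ∎

We use two standard variance formulas, both obtained by counting points and pairs of points on lines. If $S$ is a set of $q\mu$ points in an affine plane of order $q$, then
$$\sum_L(|L\cap S|-\mu)^2=q\mu(q-\mu).\tag{1}$$
Next, let $f$ be a real function on a finite projective space with $r$ lines through each point. Put $f(L)=\sum_{X\in L}f(X)$, and let $m$ be the mean of $f(L)$ over all lines. Then
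$$\sum_L(f(L)-m)^2\le r\sum_Xf(X)^2.\tag{2}$$

### The Baer sublines through $P$

Let $F=\mathbb F_{q^2}$, with trace $\operatorname{Tr}:F\to\mathbb F_q$. Write points of $\mathrm{PG}(2,q^2)$ as $\langle(v,y)\rangle$ with $v\in F^2$ and $y\in F$, and take $P=\langle(0,1)\rangle$.

Let $\Omega\cong\mathrm{PG}(4,q)$ be the projective space of the $\mathbb F_q$-space $F^2\oplus\mathbb F_q$, and let $N$ be its point $(0,1)$. For a point $X=(v,r)\ne N$ of $\Omega$, put
$$b(X)=\{\langle(v,y)\rangle:\operatorname{Tr}y=r\}.$$
The map $X\mapsto b(X)\cup\{P\}$ is a bijection onto the set of Baer sublines through $P$.

Let $\bar X$ be the projection of $X$ from $N$. It is a point of $\mathrm{PG}(3,q)$, the projective space of $F^2$ over $\mathbb F_q$. The subspaces $Fv$ form a line spread of this space. Two sets $b(X)$ and $b(X')$ lie on the same line through $P$ exactly when $\bar X$ and $\bar X'$ lie on the same spread line. We need three facts.

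* **(M1)** If $\bar X\neq\bar X'$ lie on one spread line, then $|b(X)\cap b(X')|=1$. Indeed, for $\lambda\notin\mathbb F_q$ the system $\operatorname{Tr}y=r$, $\operatorname{Tr}\lambda y=r'$ has one solution.
* **(M2)** If $\bar A$ and $\bar B$ lie on different spread lines, then $P$ and the disjoint sets $b(X)$, $X\in AB$, form a Baer subplane. Indeed, the preimage of $AB$ under $(v,y)\mapsto(v,\operatorname{Tr}y)$ is a $3$-dimensional $\mathbb F_q$-space spanning $F^3$.
* **(M3)** A line not through $P$ has an equation $y=\varphi(v)$ with $\varphi$ an $F$-linear form. It meets $b(X)$ exactly when $X$ lies in the hyperplane $r=\operatorname{Tr}\varphi(v)$.

Let $K=\{X:b(X)\subseteq U\}$. Then $n=|K|$ is the number of Baer secants through $P$, and the points of $K$ project to distinct spread lines. Lemma 4 and (M2) give
$$\sum_{X\in AB\setminus\{A,B\}}|b(X)\cap U|\le1\qquad(A,B\in K,\ A\neq B).\tag{3}$$
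In particular $K$ is a *cap*: no three of its points are collinear.

### Elation groups

An *$\mathbb F_q$-elation group with centre $P$* is a group $G=\{\gamma_t:t\in\mathbb F_q\}$ with
$$\gamma_t(v,y)=(v,y+t\varphi_0(v)),$$
where $\varphi_0\ne0$ is an $F$-linear form. Its *axis* is the line $\varphi_0(v)=0$. These are the groups of matrices $I+tD$ with $D$ nilpotent of rank one. Hence $G$ is also an $\mathbb F_q$-elation group of the dual plane, with centre and axis interchanged.

Let $\Sigma\cong\mathrm{PG}(3,q)$ be the hyperplane $\operatorname{Tr}\varphi_0(v)=0$ of $\Omega$. Let $\Sigma_0\subset\Sigma$ be the plane $\varphi_0(v)=0$. Both contain $N$.

If $X=(v,r)\in\Sigma\setminus\Sigma_0$, then $\ker\operatorname{Tr}=\mathbb F_q\varphi_0(v)$, so $b(X)$ is a $G$-orbit. This accounts for all $q^3$ orbits off the axis.

Two hyperplanes as in (M3) meet $\Sigma$ in the same plane exactly when $\varphi-\varphi'\in\mathbb F_q\varphi_0$. So the $G$-orbits of lines not through $P$ correspond bijectively to the planes of $\Sigma$ not through $N$. Each such orbit consists of $q$ lines through one point of the axis.

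A *full orbit* is a $G$-orbit of size $q$ contained in $U$. The full orbits correspond to the points of the cap
$$C=K\cap(\Sigma\setminus\Sigma_0).$$
By (M3), the number of points of $C$ in the plane corresponding to a line is the number of full orbits that the line meets. In particular, **the plane of a tangent contains at most one point of $C$**.

## 3. Finding the elation group

**Proposition 5.** *Suppose that either* (a) *$n>q(q+5)/2$, or* (b) *$q$ is sufficiently large and $n\ge q^{11/6}$. Then some $\mathbb F_q$-elation group with centre $P$ has at least $n-1$ full orbits.*

*Proof.* It suffices to show that the projection $\bar K$ lies in a plane. Such a plane has an equation $\operatorname{Tr}\varphi_0(v)=0$. Then $K\subseteq\Sigma$, and at most one point of $K$ lies in $\Sigma_0$.

Call a spread line *occupied* if it contains a point of $\bar K$. Call a point *forbidden* if it lies on an occupied line but not in $\bar K$. A *chord* is a line joining two points of $\bar K$. By (M1) and (3), each chord contains at most one forbidden point.

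Put $\mu=(n-1)/q$, and let $A\in\bar K$. Let the chords through $A$ contain $m_1\ge\dots\ge m_d\ge1$ further points of $\bar K$. Then $m_1\le q$ and $\sum m_i=q\mu$.

Take the $q^2$ spread lines missing $A$ as points, and the non-spread lines through $A$ as lines, with incidence meaning intersection. Two spread lines missing $A$ have a unique transversal through $A$, so this is an affine plane of order $q$. It has $q\mu$ occupied points, and the $i$th chord contains at most $m_i+1$ of them. Writing $z_+=\max(z,0)$, we get from (1) that
$$\sum_{i=1}^d(\mu-1-m_i)_+^2\le q\mu(q-\mu).\tag{4}$$

Let $\Pi$ be the plane spanned by the first two chords. Suppose that it contains $s$ points of $\bar K$ and $\lambda$ chords. Joining the further points of these two chords gives $\lambda\ge m_1m_2$.

The plane $\Pi$ contains exactly one spread line. Deleting it leaves an affine plane that meets every other spread line once. Let $W$ be the set of forbidden points of this affine plane, and write $|W|=q\nu$. Then $|W|\ge q\mu-s$. If $\nu\ge1$, then (1) gives
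$$\lambda(\nu-1)^2\le q\nu(q-\nu).\tag{5}$$

Suppose, for a contradiction, that some $A'\in\bar K$ lies outside $\Pi$. Then $A'$ lies on at least $s$ chords. The upper bounds for $d$ below hold at every point of $\bar K$, so they also bound $s$.

*Case (a).* Here $q\ge7$ and $\mu\ge(q+5)/2$. Put $x=\sqrt q$. Then $\mu-1-x>0$, and
$$(\mu-1-x)^2\ge x(q+1-\mu).\tag{6}$$
Indeed, the difference of the two sides increases with $\mu$, and at $\mu=(q+5)/2$ it equals $(x-3)^2(x^2+1)/4$.

If $d\ge\mu x$, then the mean of the $m_i$ is at most $x$. By convexity and (6), the left side of (4) is then at least $q\mu(q+1-\mu)$, which is impossible. So $d<\mu x$, and hence $s<\mu x$.

If $m_2\le x$, then $d-1\ge(q\mu-q)/x=x(\mu-1)$. By (6), the left side of (4) is then at least $q(\mu-1)(q+1-\mu)$. This exceeds $q\mu(q-\mu)$ because $2\mu>q+1$. So $m_2>x$, and hence $\lambda>q$.

Suppose that $s\le q+1$. Any $q$ chords in $\Pi$ cover at least $q(q-1)-\binom q2=q(q-1)/2$ affine points outside $W$. But the number of such points is at most $q^2-q\mu+q+1\le(q-1)(q-2)/2$, a contradiction.

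Suppose instead that $s\ge q+2$. By the pigeonhole principle each point of $W$ lies on a chord in $\Pi$, so $\lambda\ge q\nu$. Moreover,
$$\nu>\mu\Big(1-\frac1x\Big)\ge\frac{(x^2+5)(x-1)}{2x}>x+\frac12,$$
since $x^3-3x^2+4x-5>0$ for $x\ge\sqrt7$. But (5) gives $\nu^2-\nu+1\le q$, so $\nu<x+\frac12$. This is again a contradiction.

*Case (b).* By (4), at most $4q^2/\mu$ indices have $m_i\le\mu/2-1$. Since $\sum m_i=q\mu$, there are $O(q)$ other indices. So $d$ and $s$ are $O(q^{7/6})$. Hence $\nu\ge\mu/2$, and (5) gives $\lambda=O(q^{7/6})$.

On the other hand, $m_2\ge(q\mu-q)/d\ge cq^{2/3}$ for an absolute $c>0$. So $\lambda\ge c^2q^{4/3}$, a contradiction for large $q$. ∎

## 4. Duality and the proof of Theorem 1

**Proposition 6.** *If an $\mathbb F_q$-elation group $G$ with centre $P\in U$ has $k\ge(q+1)^2/2$ full orbits, then $k=q^2$. In particular, all secants through $P$ are Baer secants.*

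*Proof.* Put $e=q^2+1-k\ge1$. For a plane $H$ of $\Sigma$, let $j_H=|H\cap C|$. Let $t_i$ be the number of planes with $j_H=i$.

We have $j_H\le q+1$ for every $H$. If $N\notin H$, this holds because a line contains at most $q+1$ points of $U$. If $N\in H$, it holds because each line through $N$ contains at most one point of $C$.

We also have $t_0\ge e$. Indeed, $q(e-1)$ points of $U\setminus\{P\}$ lie in no full orbit. Their tangents give at least $e-1$ planes that miss both $N$ and $C$. The plane $\Sigma_0$ is one more plane missing $C$.

Since $C$ is a cap,
$$\sum_H1=(q+1)(q^2+1),\qquad\sum_Hj_H=k(q^2+q+1),$$
$$\sum_H\binom{j_H}2=(q+1)\binom k2,\qquad\sum_H\binom{j_H}3=\binom k3.$$
Expanding with these identities gives
$$\begin{aligned}\sum_H(q+1-j_H)(qj_H-k)^2&=k\big[(q-1)k^2-(q^3+q^2-1)k+q^5+2q^3\big]\\&=q(k-q)^2k+(q+1)k^2e+qke(e-1).\end{aligned}$$
Every summand is nonnegative. Keeping only those with $j_H\le1$, we obtain
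$$q(k-q)^2(t_1-k)+(q+1)k^2(t_0-e)\le qke(e-1).$$
Since $t_0\ge e$ and $(q+1)k^2\ge q(k-q)^2$, it follows that
$$t_0+t_1\le q^2+1+\theta(q^2-k),\qquad\theta=\frac{ke}{(k-q)^2}.$$
The hypothesis on $k$ says that $e\le k-2q$, so $\theta<1$.

Let $T$ be the number of $G$-orbits of lines not through $P$ that contain a tangent. Their planes have $j_H\le1$ and differ from $\Sigma_0$. Hence
$$T\le q^2+\theta(q^2-k).\tag{7}$$

Let $\ell_0$ be the axis of $G$, and suppose first that $\ell_0$ is a secant. Each of its $q^2-q$ points outside $U$ lies on $q+1$ tangents, which meet at least two orbits. Each of its $q$ points in $U\setminus\{P\}$ gives one more orbit. So $T\ge2q^2-q$. This contradicts (7), since $k>q$.

Thus $\ell_0$ is the tangent at $P$. Each of the $q^2$ points of $\ell_0\setminus\{P\}$ lies on $q$ further tangents, which either form one orbit or meet at least two. Suppose that they form one orbit at exactly $k^*$ of these points. Then $T\ge2q^2-k^*$, and (7) gives
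$$q^2-k^*\le\theta(q^2-k).$$
So $k^*\ge k$, with strict inequality unless $k=q^2$.

In the dual plane, $G$ is an $\mathbb F_q$-elation group with centre $\ell_0\in U^*$, and it has exactly $k^*\ge(q+1)^2/2$ full orbits in $U^*$. The same argument applied there gives $k\ge k^*$. Hence $k=q^2$. ∎

**Proof of Theorem 1.** The hypothesis forces $q\ge7$. Proposition 5(a) gives a group with at least $q(q+5)/2\ge(q+1)^2/2$ full orbits. Now apply Proposition 6 and Theorem 0. ∎

## 5. Two incidence lemmas

From now on $q=p$ is prime. The lemmas of this section are variants of the Bourgain–Katz–Tao incidence theorem [6]. The proofs follow that paper, together with the ratio-set argument of [5]. Related bounds over general finite fields are due to Jones [9] and Mohammadi [10]. We give proofs because we need the obstruction to be a Baer subplane.

We use two standard results on finite nonempty subsets of an abelian group [13, §§2.5 and 6.5]. In both, $\kappa\ge2$.

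* **Balog–Szemerédi–Gowers.** Suppose that $|X|=|Y|=m$, and that at least $m^2/\kappa$ pairs in $X\times Y$ have their sum in a given set of size $m$. Then there are $X'\subseteq X$ and $Y'\subseteq Y$, both of size at least $\kappa^{-O(1)}m$, with $|X'+Y'|\le\kappa^{O(1)}m$.
* **Plünnecke–Ruzsa.** If $|Z+W|\le\kappa|Z|$, then $|W+W\pm W|\le\kappa^3|Z|$.

An *$\mathbb F_p$-line* is a subset $a\mathbb F_p+b$ of $\mathbb F_{p^2}$ with $a\neq0$.

**Lemma 7.** *There is an absolute constant $c$ such that the following holds for all sufficiently small $\eta>0$ and all primes $p>p(\eta)$. Let $A,B\subseteq\mathbb F_{p^2}$ have size at most $p^{1+\eta}$. Suppose that a set of at most $p^{2+\eta}$ lines has at least $p^{3-\eta}$ incidences with $A\times B$. Then some $\mathbb F_p$-line contains at least $p^{1-c\eta}$ elements of $A$.*

*Proof.* Write $a\lesssim b$ for $a\le p^{O(\eta)}b$. For sets, write $X\sim Y$ if $|X|,|Y|\gtrsim p$ and $|X+Y|\lesssim p$. This relation is symmetric and invariant under dilation. Each rule below is applied a bounded number of times in succession, so the implied constants remain absolute.

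By Plünnecke–Ruzsa, $X\sim Y$ implies $X\sim X$. Applying it again with $W=X\cup Y\cup Z$ shows that
$$Z\sim X,\quad Z\sim Y\quad\Longrightarrow\quad|Z+X\pm Y|\lesssim p.\tag{8}$$
So $\sim$ is transitive. Also, if $X\sim X$, $Y\sim Y$ and $|X\cap Y|\gtrsim p$, then $X\sim X\cap Y\sim Y$.

Horizontal and vertical lines account for at most $2|A||B|$ incidences. By convexity, the other lines contain $\gtrsim p^5$ ordered triples of distinct collinear points of $A\times B$. For $\lambda\ne0,1$, let $r_A(\lambda)$ count the pairs $a\ne a'$ in $A$ with $(1-\lambda)a+\lambda a'\in A$. Define $r_B$ in the same way. Then
$$\sum_\lambda r_A(\lambda)r_B(\lambda)\gtrsim p^5,\qquad\sum_\lambda r_B(\lambda)\lesssim p^3,\qquad r_A(\lambda),\,r_B(\lambda)\lesssim p^2.$$
Hence $r_A(\lambda)\gtrsim p^2$ for $\gtrsim p$ values of $\lambda$. For each of these, put $\mu=\lambda/(1-\lambda)$. Balog–Szemerédi–Gowers gives $A_\mu,A'_\mu\subseteq A$ with $A_\mu\sim\mu A'_\mu$.

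Apply Cauchy–Schwarz to the subsets $A_\mu\times A'_\mu$ of $A^2$. It gives a value $\mu_0$ such that, for $\gtrsim p$ values of $\mu$, both $A_\mu\cap A_{\mu_0}$ and $A'_\mu\cap A'_{\mu_0}$ have size $\gtrsim p$. Put $Z=A_{\mu_0}$. For these $\mu$,
$$Z\sim A_\mu\sim\mu A'_\mu\sim\mu A'_{\mu_0}\sim(\mu/\mu_0)Z.$$

Call $\tau$ *good* if $|Z+\tau Z|\lesssim p$. We have found a set $S$ of good elements with $|S|\gtrsim p$, so $|S|^2>p$. By (8) and dilation invariance, $1$ is good, and sums, differences, products and quotients of good elements are good.

We claim that every element of $\mathbb F_p$ is good. Put
$$R(S)=\Big\{\frac{s_1-s_2}{s_3-s_4}:s_i\in S,\ s_3\ne s_4\Big\}.$$
If $\rho\notin R(S)$, then $|S+\rho S|=|S|^2$. If $R(S)+1\subseteq R(S)$, then $\mathbb F_p\subseteq R(S)$ and the claim holds. Otherwise choose $\rho\in(R(S)+1)\setminus R(S)$. Then $S'=S+\rho S$ consists of good elements, and $|S'|^2>p^2$. This forces $R(S')=\mathbb F_{p^2}$, and the claim holds again.

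By Cauchy–Schwarz, for each $\tau\in\mathbb F_p^*$ the equation $z_1+\tau z_2=z_3+\tau z_4$ has $\gtrsim p^3$ solutions in $Z$. Only $|Z|^2$ of them have $z_2=z_4$. Sum over $\tau$ and average over $(z_2,z_3,z_4)$. We find an $\mathbb F_p$-line $z_3+(z_4-z_2)\mathbb F_p$ with $\gtrsim p$ elements of $Z$. ∎

A *flag* is an incident point–line pair. We view a set of flags as the edge set of a bipartite graph, which has no $4$-cycles. For a Baer subplane $\pi$, let $\mathcal F_\pi$ be the set of flags whose point and line both belong to $\pi$.

**Lemma 8.** *There is an absolute constant $\varepsilon\in(0,1/200)$ such that the following holds for large primes $p$. Let $\mathcal E$ be a set of flags of $\mathrm{PG}(2,p^2)$ with maximum degree at most $\Delta=p^{1+\varepsilon}$. Suppose that $|\mathcal E\cap\mathcal F_\pi|<p^{2.9}$ for every Baer subplane $\pi$. Then each edge of $\mathcal E$ lies in at most $p^{3-\varepsilon}$ hexagons.*

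*Proof.* Suppose that the edge $(Q,\ell)$ lies in more than $p^{3-\varepsilon}$ hexagons $Q,\ell,Q',m,Z,\ell'$. In such a hexagon $Z\notin\ell$, and the pair $(Q',Z)$ determines the hexagon. There are at most $\Delta$ choices for $Q'$ and at most $\Delta^2$ for $Z$. The set $\mathcal M$ of lines $m$ that occur has size at most $\Delta^2$.

Call $Z$ *popular* if it occurs in at least $\frac12p^{1-3\varepsilon}$ of these hexagons. At least half of the hexagons have a popular $Z$. So some $Q'$ occurs together with a set $\mathcal Z$ of at least $\frac12p^{2-2\varepsilon}$ popular points. At least $\frac14p^{3-5\varepsilon}$ edges of $\mathcal E$ then join $\mathcal Z$ to $\mathcal M$.

Choose coordinates with $\ell$ at infinity and with $Q,Q'$ as the two coordinate directions. Then $\mathcal Z\subseteq A\times B$ with $|A|,|B|\le\Delta$.

Repeatedly remove from $A$ a subset of size at least $p^{39/40}$ that lies on an $\mathbb F_p$-line, until none remains. This removes at most $p^{1/40+\varepsilon}$ pieces and leaves a set $A_0$. Do the same for $B$, leaving $B_0$.

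The product of a piece of $A$ and a piece of $B$ lies in a Baer subplane. A line not belonging to this subplane meets it only once. So at most $p^{2.9}+\Delta^2$ edges of $\mathcal E$ join this product to $\mathcal M$. All these products together account for $O(p^{2.95+2\varepsilon})=o(p^{3-5\varepsilon})$ edges.

By symmetry we may therefore assume that $A_0\times B$ has at least $p^{3-6\varepsilon}$ incidences with $\mathcal M$. By Lemma 7, some $\mathbb F_p$-line contains at least $p^{1-6c\varepsilon}$ elements of $A_0$. For small $\varepsilon$ this contradicts the construction of $A_0$. ∎

## 6. Proof of Theorem 2

Take $\varepsilon$ from Lemma 8, and put $\delta=\varepsilon/4$ and $\Delta=p^{1+4\delta}$. Let $p$ be large.

By Proposition 5(b), there is an $\mathbb F_p$-elation group $G=\{\gamma_t\}$ with centre $P$ and with $k\ge p^{2-\delta}-1$ full orbits. If $k\ge(p+1)^2/2$, then Proposition 6 and Theorem 0 finish the proof. We assume that $k<(p+1)^2/2$ and derive a contradiction.

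Put $U_t=\gamma_t(U)$. For a point $Q$ and a line $\ell$, put
$$w(Q)=|\{t:Q\in U_t\}|,\qquad w(\ell)=|\{t:\ell\in U_t^*\}|.$$
Let $\mathcal X$ be the set of points off the axis with $w>0$. Let $\mathcal L$ be the set of lines not through $P$ with $w>0$. Let $\mathcal E$ be the set of all flags in $\mathcal X\times\mathcal L$.

### Step 1. The graph $\mathcal E$ is sparse

Let $Q\in\mathcal X$ have orbit $b(X)$. The lines of $\mathcal L$ through $Q$ give distinct planes of $\Sigma$ through $X$, each containing at most one point of $C$.

Project $C\setminus\{X\}$ from $X$ to $\mathrm{PG}(2,p)$. Since $C$ is a cap, the multiplicity function $f$ of the image satisfies $\sum f^2\le2k$. Its mean line sum is at least $(k-1)/(p+1)$. By (2), only $O(p^3/k)$ lines have $f(L)\le1$. Hence
$$\text{each point of $\mathcal X$ lies on $O(p^{1+\delta})$ lines of $\mathcal L$.}\tag{9}$$

Let $Y=\{X\in\Sigma\setminus\Sigma_0:b(X)\cap U\ne\emptyset\}$, so that $|\mathcal X|=p|Y|$. By (3), each of the $\binom k2$ lines joining two points of $C$ contains at most three points of $Y$. The mean over all lines of $\Sigma$ is $|Y|/(p^2+1)$. By (2), either this mean is at most $6$, or $k^2|Y|^2/p^4=O(p^2|Y|)$. In both cases $|Y|=O(p^{2+2\delta})$. Therefore
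$$|\mathcal X|=O(p^{3+2\delta}),\qquad|\mathcal E|=O(p^{4+3\delta}).\tag{10}$$

### Step 2. Many singular vectors

Let $\zeta=e^{2\pi i/p}$. For $\xi\in\mathbb F_p^*$, define functions on points and on lines by
$$g_\xi=\sum_t\zeta^{\xi t}\mathbf 1_{U_t},\qquad h_\xi=\sum_t\zeta^{\xi t}\mathbf 1_{U_t^*}.$$
They vanish on the elements fixed by $G$, so they are supported on $\mathcal X$ and $\mathcal L$ respectively. Each of the two families is orthogonal, because it consists of eigenvectors of $\gamma_1$ with distinct eigenvalues.

Since $|\ell\cap U_t|=p+1-p\mathbf 1_{U_t^*}(\ell)$, we have
$$\sum_{Q\in\ell}g_\xi(Q)=-p\,h_\xi(\ell).\tag{11}$$
In a projective plane of order $m$, any scalar- or vector-valued function $f$ satisfies
$$\sum_\ell\Big|\sum_{Q\in\ell}f(Q)\Big|^2=m\sum_Q|f(Q)|^2+\Big|\sum_Qf(Q)\Big|^2.\tag{12}$$
As $g_\xi$ has sum zero, (11) and (12) show that the Euclidean norms satisfy $\|h_\xi\|=\|g_\xi\|$.

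At least $p^2-1-k\ge p^2/3$ secants through $P$ differ from the axis and contain no full orbit. Each of them contains an orbit meeting $U$ in a nonempty proper subset. So at least $p^3/3$ points $Q$ have $0<w(Q)<p$.

For such a point, $g_1(Q)$ is a nonzero algebraic integer, because $p$ is prime. Its norm is $\prod_\xi g_\xi(Q)$, so this product has absolute value at least $1$. The inequality of arithmetic and geometric means, taken over these points, gives
$$\prod_{\xi\ne0}\|g_\xi\|^2\ge(p^3/3)^{p-1}.$$
Also $\|g_\xi\|^2\le p^5$, by the triangle inequality applied to the sets $U_t\setminus\{P\}$. Let
$$\Xi=\{\xi\neq0:\|g_\xi\|^2\ge p^{3-\delta}\}.$$
Taking logarithms gives $(2+\delta)|\Xi|\ge(\delta-\log_p3)(p-1)$. Hence $|\Xi|\ge\delta p/3$.

Define vectors in $\mathbb C^\Xi$ by
$$u(Q)=\big(g_\xi(Q)/\|g_\xi\|\big)_{\xi\in\Xi},\qquad u(\ell)=\big(h_\xi(\ell)/\|h_\xi\|\big)_{\xi\in\Xi}.$$
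Parseval's identity gives
$$|u(Q)|^2\le p^{\delta-2}w(Q),\qquad|u(\ell)|^2\le p^{\delta-2}w(\ell)\le p^{\delta-1}.\tag{13}$$
For a set $\mathcal D$ of flags, put
$$\Phi(\mathcal D)=\sum_{(Q,\ell)\in\mathcal D}\langle u(Q),u(\ell)\rangle.$$
Flags outside $\mathcal E$ contribute zero. So (11) gives
$$|\Phi(\mathcal E)|=p|\Xi|\ge\delta p^2/3.\tag{14}$$
We now partition $\mathcal E$ into three parts and show that each contributes $o(p^2)$.

### Step 3. Flags concentrated in Baer subplanes

Let $\pi$ be a Baer subplane. Applying Lemma 4 to every $U_t$ and using (13), we get
$$\sum_{Q\in\pi}|u(Q)|^2=O(p^\delta),\qquad\sum_{\ell\in\pi}|u(\ell)|^2=O(p^\delta).\tag{15}$$
By Parseval's identity and Lemma 4,
$$\Big|\sum_{Q\in\pi}u(Q)\Big|^2\le p^{\delta-2}\sum_t|\pi\cap U_t|^2=O(p^{1+\delta}).$$
Now (12), applied in $\pi$, and Cauchy–Schwarz give $\Phi(\mathcal F_\pi)=O(p^{1/2+\delta})$.

As long as some Baer subplane contains at least $p^{2.9}$ of the remaining flags of $\mathcal E$, remove all remaining flags of that subplane. Let $\pi_1,\dots,\pi_J$ be the subplanes used. By (10), $J=O(p^{1.1+3\delta})$.

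Two distinct Baer subplanes have no common quadrangle. So their common points are collinear with at most one exception, and dually their common lines are concurrent with at most one exception. They therefore share $O(p)$ flags. Hence the set
$$\mathcal D_i=\mathcal F_{\pi_i}\cap\bigcup_{j<i}\mathcal F_{\pi_j}$$
has size $O(pJ)$.

Let $M_i$ be the line–point incidence matrix of $\mathcal D_i$. This graph has no $4$-cycles and has maximum degree at most $p+1$. So the operator norm satisfies
$$\|M_i\|^4\le\operatorname{tr}\big((M_i^{\mathsf T}M_i)^2\big)\le2(p+1)|\mathcal D_i|=O(p^2J).$$
With (15), this gives $\Phi(\mathcal D_i)=O(p^{1/2+\delta}J^{1/4})$.

The flags removed at stage $i$ contribute $\Phi(\mathcal F_{\pi_i})-\Phi(\mathcal D_i)$. All removed flags together therefore contribute
$$O(p^{1/2+\delta}J^{5/4})=O(p^{15/8+5\delta})=o(p^2).$$

### Step 4. Lines of large degree

Let $\mathcal E_1$ be the set of remaining flags $(Q,\ell)$ with $|\ell\cap\mathcal X|>\Delta$. The mean of $|\ell\cap\mathcal X|$ over all lines is $O(p^{1+2\delta})$, which is less than $\Delta/2$. So (2) and (10) give
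$$|\mathcal E_1|=O(p^2|\mathcal X|/\Delta)=O(p^{4-2\delta}).$$
Since $\sum_Q|u(Q)|^2=|\Xi|\le p$, Cauchy–Schwarz gives
$$|\Phi(\mathcal E_1)|^2\le p\sum_Q\Big|\sum_{\ell:(Q,\ell)\in\mathcal E_1}u(\ell)\Big|^2.$$

Expand the squares in the last sum. By (13), the diagonal terms total $O(p^{3-\delta})$. By (9), there are $O(p^{5-\delta})$ off-diagonal terms, and each ordered pair of distinct lines occurs at most once.

The matrix $(\langle u(\ell),u(\ell')\rangle)_{\ell,\ell'}$ is an orthogonal projection of rank $|\Xi|$. So $\sum_{\ell,\ell'}|\langle u(\ell),u(\ell')\rangle|^2\le p$. By Cauchy–Schwarz, the off-diagonal terms total $O(p^{3-\delta/2})$. Hence $\Phi(\mathcal E_1)=o(p^2)$.

### Step 5. The remaining flags

The set $\mathcal E_0$ of flags still remaining satisfies the hypotheses of Lemma 8. Let $M$ be its line–point incidence matrix.

A closed walk of length six either traverses a hexagon or stays in a tree with at most three edges. By Lemma 8 and (10),
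$$\operatorname{tr}\big((M^{\mathsf T}M)^3\big)=O\big(|\mathcal E|(p^{3-4\delta}+\Delta^2)\big)=O(p^{7-\delta}).$$

The vectors $v_\xi=g_\xi/\|g_\xi\|$, $\xi\in\Xi$, are orthonormal. By Jensen's inequality, $\|Mv_\xi\|^6\le\langle(M^{\mathsf T}M)^3v_\xi,v_\xi\rangle$. Hölder's inequality now gives
$$|\Phi(\mathcal E_0)|\le\sum_{\xi\in\Xi}\|Mv_\xi\|\le p^{5/6}\Big(\operatorname{tr}\big((M^{\mathsf T}M)^3\big)\Big)^{1/6}=O(p^{2-\delta/6}).$$

Steps 3–5 show that $\Phi(\mathcal E)=o(p^2)$, which contradicts (14). This proves Theorem 2. ∎
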